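\documentclass[letterpaper,12pt]{llncs}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\def\idtt#1{\ensuremath{\mathtt{#1}}}
\def\accop{\idtt{access}}
\def\rankop{\idtt{rank}}
\def\selop{\idtt{select}}
\def\insop{\idtt{insert}}
\def\delop{\idtt{delete}}
\def\occ{\mathit{occ}}
\def\etal{{\em et al.}}

\begin{document}

\title{Compressed Dynamic Range Majority\\ without Candidate Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\normalsize
A range $\beta$-majority query on a sequence $S[1..n]$ asks for the symbols that fill more than a fraction $\beta$ of a given range. Gagie, He and Navarro proved that, for a threshold $\alpha$ fixed in advance, $nH_k+o(n\lg\sigma)$ bits suffice to answer these queries for every $\beta\ge\alpha$ in $O(\frac{\lg n}{\beta\lg\lg n})$ time, with insertions and deletions in $O(\frac{\lg n}{\alpha})$ amortized time. Here $\sigma$ is the alphabet size and $H_k$ is the empirical entropy of any order $k=o(\log_\sigma n)$.
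We give a simpler proof. We cut the occurrences of each symbol into groups of about $t$, for geometrically growing $t$. For the right $t$, every $\beta$-majority has a whole group inside the query range, and only $O(1/\beta)$ groups fit there, so a priority search tree finds all the candidates. As the groups do not depend on $\alpha$, the proof also gives more: with the same space and query time, any $\beta\in(0,1)$ may be asked and updates take $O(\lg n)$ amortized time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S[1..n]$ be a sequence over an alphabet of size $\sigma$, and let $0<\beta<1$. A symbol is a {\em $\beta$-majority} of a range $S[i..j]$, of length $r=j-i+1$, if it has more than $\beta r$ occurrences in that range. Misra and Gries~\cite{mg1982} showed how to find these symbols by scanning. The {\em range majority} problem, introduced by Karpinski and Nekrich~\cite{kn2008}, is to index $S$ so that they can be found without reading the whole range. For a static sequence and a fixed threshold, Durocher~\etal~\cite{dhmns2013} reached the optimal query time $O(1/\beta)$. Belazzougui~\etal~\cite{bgmnn2021} obtained that time in nearly zero-order entropy space, even when the threshold comes with the query.

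The dynamic problem adds two operations: $\insop(c,i)$ makes $c$ the $i$-th symbol of $S$, and $\delop(i)$ removes $S[i]$. For a threshold $\alpha$ chosen at construction time, Elmasry~\etal~\cite{ehmn2016} achieved $O(n)$ words of space, $O(\frac{\lg n}{\alpha\lg\lg n})$ query time and $O(\frac{\lg n}{\alpha})$ amortized update time. The main theorem of Gagie, He and Navarro~\cite[Thm.~2]{ghn2020} keeps this update time, lowers the space to $nH_k+o(n\lg\sigma)$ bits for any $k=o(\log_\sigma n)$, and finds the $\beta$-majorities for any $\beta\ge\alpha$ in $O(\frac{\lg n}{\beta\lg\lg n})$ time.

Their proof, the only one we know of, divides the {\em positions} of $S$ into blocks. Each block has a list of candidates, which goes out of date under updates and is periodically recomputed. Fitting these lists in the space bound takes three different hierarchies. Large ranges use a tree with partial sums on marked levels. Medium ranges use lists of miniblocks packed inside its leaves. Small ranges use further levels with their own thresholds, their own B-trees, and $\gamma$-coded candidates sorted by quantized frequency.

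\paragraph{Our results.} We prove the same theorem by dividing the {\em occurrences of each symbol} instead. Suppose that they are cut into consecutive groups of $\Theta(t)$, where $t$ is a small constant fraction of $\beta r$. Then every $\beta$-majority has a whole group inside the query range. At most $r/t=O(1/\beta)$ groups lie inside the range, because distinct groups use distinct positions. It is therefore enough to report the intervals contained in a given interval, which is a textbook problem. We keep groups only for $t$ above a polylogarithmic cutoff, so they are few enough for ordinary pointers and change seldom. Below the cutoff we read the range.

This leaves one hierarchy, with no candidate lists to recompute or encode. The parameter $\alpha$ disappears as well: our structure (Theorem~\ref{thm:main}) accepts every $\beta\in(0,1)$ and has $O(\lg n)$ amortized update time. We do not revisit the static structures or the minority queries of~\cite{ghn2020}.

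The closest earlier technique is that of El-Zein~\etal~\cite{ehmns2019} for dynamic approximate range mode. They keep, for each symbol, intervals holding geometrically growing numbers of its occurrences, store these intervals as points, and bound the rebuilding cost by a geometric sum. We use all three ideas. Their structure takes $O(n)$ words and looks for a single interval inside the query range. What we add is that reporting {\em all} such intervals of one level solves range majority, and that the low levels can be dropped to obtain compressed space. Checking candidates with $\rankop$ and scanning short ranges are standard; see~\cite{bgmnn2021,ghn2020}.

\section{Preliminaries}
\label{sec:pre}

We work on a RAM with $\Theta(\lg n)$-bit words, assume as usual that $2\le\sigma\le n$,\footnote{Lemma~\ref{lem:string}, on which \cite{ghn2020} also rests, is proved in this setting. Some such restriction is unavoidable: for $\sigma=n^2$, a sequence of distinct symbols has $nH_k\le n\lg n$ but needs about $2n\lg n$ bits.} and write $\lambda=\lceil\lg n/\lg\lg n\rceil$. We use three known general-purpose structures.

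The first stores $S$. Besides updates, it supports $\accop(i)=S[i]$, the number $\rankop(c,i)$ of occurrences of $c$ in $S[1..i]$, and the position $\selop(c,q)$ of the $q$-th occurrence of $c$.

\begin{lemma}[Munro and Nekrich \cite{mn2015}]\label{lem:string}
For any $k=o(\log_\sigma n)$, there is a representation of $S$ in $nH_k+o(n\lg\sigma)$ bits on which $\accop$, $\rankop$, $\selop$, $\insop$ and $\delop$ take $O(\lambda)$ time. It returns any $m$ consecutive symbols, packed into words, in $O(\lambda+m/\log_\sigma n)$ time.
\end{lemma}

Thus we can {\em test} whether $c$ is a $\beta$-majority of $S[i..j]$ in $O(\lambda)$ time, by comparing $\rankop(c,j)-\rankop(c,i-1)$ with $\beta r$. The case $k=0$, $\sigma=2$ (see also~\cite{ns2014}) stores a bitvector of length $O(n)$ with $m$ ones in $O(m\lg n)+o(n)$ bits.

The second is the word-RAM version of McCreight's priority search tree~\cite{mcc1985}.

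\begin{lemma}[Willard \cite{wil2000}]\label{lem:pst}
A set of $m=O(n)$ points with $O(\lg n)$-bit integer coordinates can be kept in $O(m+1)$ words, so that inserting or deleting a point takes $O(\lambda)$ time, and the $\occ$ points in a quadrant $[a,\infty)\times(-\infty,b]$ are reported in $O(\lambda+\occ)$ time.
\end{lemma}

The third turns the order of a list into integers.

\begin{lemma}[List labeling; see Bender~\etal~\cite{bcdfz2002}]\label{lem:label}
The items of a linked list of length $O(n)$ can be given $O(\lg n)$-bit labels that increase along the list, using $O(1)$ words per item. Inserting an item next to a given one, or deleting an item, takes $O(\lg n)$ amortized time and changes $O(\lg n)$ labels, also amortized.
\end{lemma}

\section{A Compressed Dynamic Structure for All Thresholds}
\label{sec:main}

We store $S$ with Lemma~\ref{lem:string} and call everything else the {\em index}. The index has one parameter,
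\[
B=\begin{cases}
\lambda & \text{if } \lg\sigma>\lg^{1/5}n,\\
\lceil\lg^{3/2}n\rceil & \text{otherwise.}
\end{cases}
\]
The value $(n/B)\lg n$ is $O(n\lg\lg n)$ in the first case and $O(n/\sqrt{\lg n})$ in the second, so in both
\begin{equation}\label{eq:B}
B\ge\lambda \qquad\text{and}\qquad (n/B)\lg n=o(n\lg\sigma).
\end{equation}
A query is {\em large-sized} if $r\ge 16B/\beta$, and {\em small-sized} otherwise. Until the end of this section we assume that $n$ stays within a factor $2$ of the value from which the parameters were computed.

\subsection{Supporting Large-Sized Queries}
\label{sec:large}

We append to $S$ a dummy position $n+1$, which holds no symbol and is never deleted. We write $(x,y]$ for the interval of positions $x+1,\ldots,y$, and call $x$ and $y$ its {\em endpoints}. Intervals are {\em shifted} when $S$ changes: $\insop(c,i)$ adds $1$ to every endpoint that is at least $i$, and $\delop(i)$ subtracts $1$ from every such endpoint. Hence a surviving symbol remains in the same intervals, and an inserted symbol joins those that contained position $i$.

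Let $t_\ell=8^\ell B$ for $\ell\ge0$. Each symbol $c$ has a tree $T_c$, with all its leaves at level $0$, whose nodes are intervals that we call the {\em groups} of $c$. The root is $(0,n+1]$, and the children of a group partition it from left to right. The {\em weight} of a group is the number of occurrences of $c$ in it. We maintain the following invariant.

\begin{quote}
A group at level $\ell$ has weight at most $8t_\ell$ and, unless it is a root, at least $t_\ell$. A root that is not a leaf has at least two children.
\end{quote}

So $T_c$ is a weight-balanced B-tree~\cite{av2003} on the occurrences of $c$, with degree at most $64$ and height $O(\lg n)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that $16t_\ell\le\beta r<128t_\ell$. Then every $\beta$-majority of $S[i..j]$ has a level-$\ell$ group contained in $[i..j]$. Moreover, over all symbols, fewer than $128/\beta$ level-$\ell$ groups are contained in $[i..j]$.
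\end{lemma}

\begin{proof}
A $\beta$-majority $c$ occurs more than $16t_\ell$ times in the range, so the root of $T_c$ is above level $\ell$. The level-$\ell$ groups of $c$ partition the positions and weigh at most $8t_\ell$ each. Hence $[i..j]$ meets at least three of them, and it contains all those it meets except possibly the first and the last.

A group contained in $[i..j]$ is not a root, as it misses position $n+1$. If it is at level $\ell$, it therefore has at least $t_\ell$ positions of $[i..j]$ holding its own symbol. No position is counted for two groups of that level, so there are at most $r/t_\ell<128/\beta$ such groups. \qed
\end{proof}

A tree that consists of a single leaf is not stored; its weight is $\rankop(c,n)$. The other trees are stored with ordinary pointers, each node recording its symbol and weight, and their roots are kept in a balanced search tree ordered by symbol. There are at most $n/t_\ell$ non-root groups at level $\ell$, and fewer stored roots than stored leaves. We can thus fix a bound $M=\Theta(n/B)$ on the number of stored groups. Their intervals are kept as follows.

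\begin{lemma}\label{lem:intervals}
Up to $M$ intervals, each assigned to one of $O(\lg n)$ levels, can be kept in $O(M\lg n)+o(n)$ bits, so that we can
\begin{enumerate}
\item shift all the intervals, or read the endpoints of a given one, in $O(\lambda)$ time;
\item add or remove an interval in $O(\lambda\lg n)$ amortized time;
\item report the $\occ$ intervals of a given level contained in $[i..j]$ in $O(\lambda+\occ)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Each interval has two records, one per endpoint, taken from an array of $2M$ records. The records in use form a list sorted by endpoint value, with ties in any order. Shifting preserves this order. We label the list with Lemma~\ref{lem:label}, view each interval as the point (left label, right label), and keep the points of each level in an instance of Lemma~\ref{lem:pst}.

Two strings, stored with Lemma~\ref{lem:string}, translate between records and values. The string $E$ is a permutation of the $2M$ record numbers, giving the used records in list order and then the unused ones. The bitvector
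\[
D=1^{e_0}\,0\,1^{e_1}\,0\cdots0\,1^{e_{n+1}}
\]
has $e_g$ ones for the $e_g$ endpoints of value $g$. The $p$-th record of the list is $E[p]$, and $\selop$ on $E$ recovers $p$ from the record. Its value is $\selop_D(1,p)-p$. The number of endpoints smaller than $g$ is $\selop_D(0,g)-g$, where $\selop_D(0,0)=0$. These structures fit in the stated space, and each translation takes $O(\lambda)$ time.

(1) We have just seen how to read an endpoint. A shift at position $i$ duplicates or deletes the $i$-th $0$ of $D$, and changes nothing else.

(2) To add an endpoint of value $g$, we insert a $1$ after the $g$-th $0$ of $D$ (at the front if $g=0$). We move an unused record to the corresponding place of $E$ and link it into the list. Removal is symmetric. We then delete the points whose labels have changed and reinsert them with their new coordinates. Counting the point of the interval itself, this makes $O(\lg n)$ amortized point updates, of $O(\lambda)$ time each.

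(3) Using $D$ and $E$, we find the first record of value at least $i-1$ and the last record of value at most $j$. If either is missing, there is nothing to report. Otherwise let $a$ and $b$ be their labels. An interval $(x,y]$ is contained in $[i..j]$ exactly when $x\ge i-1$ and $y\le j$, that is, when its point lies in $[a,\infty)\times(-\infty,b]$. \qed
\end{proof}

The query, update and space bounds now follow.

\begin{lemma}\label{lem:largequery}
A large-sized query takes $O(\lambda/\beta)$ time.
\end{lemma}

\begin{proof}
Since $\beta r\ge16t_0$, some $\ell$ satisfies $16t_\ell\le\beta r<128t_\ell$, and we find it by binary search. We report the level-$\ell$ groups contained in $[i..j]$ and test their symbols. By Lemma~\ref{lem:key}, this takes $O(1/\beta)$ tests and misses no $\beta$-majority. To output each symbol only once, we mark it in an array of $\sigma$ bits, and undo the marks at the end. \qed
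\end{proof}

\begin{lemma}\label{lem:update}
The groups can be maintained in $O(\lg n)$ amortized time per update.
\end{lemma}

\begin{proof}
Let the update insert or delete the symbol $c$ at position $i$; for a deletion, $\accop$ gives $c$. The only weights that change are those of the groups of $c$ containing position $i$, and these form a root-to-leaf path. To find it, we descend $T_c$ by weights to the leaf holding the last occurrence of $c$ before position $i$, whose rank is $\rankop(c,i-1)$, or to the first leaf if there is none. Position $i$ is in this leaf or the next, because the next leaf holds an occurrence at position $i$ or later. Reading one endpoint decides which. We then update $S$, shift the intervals, and adjust the weights on the path. All this takes $O(\lg n)$ time.

Next we restore the invariant along the path, from the bottom up, by the usual merging and splitting (cf.~\cite{av2003,bdf2005}). Let $t=t_\ell$. A level-$\ell$ group needs a {\em repair} if its weight has become $8t+1$, or if it is not a root and its weight has become $t-1$. In the latter case we first merge it with an adjacent sibling. There is one, because its parent either is the root or weighs at least $8t-1$. In both cases we now have a group of weight $w$, with $2t-1\le w\le9t$.

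If $w>5t$, we split this group in two. A leaf is split after its median occurrence of $c$, found with $\rankop$ and $\selop$. An internal group is split at the child boundary that divides its weight most evenly; its children weigh at most $8t_{\ell-1}=t$. Either way, both parts weigh within $t/2$ of $w/2$, hence between $2t$ and $5t$. If the root is split we add a new root, of weight $t_{\ell+1}+1$. If the root is left with one child we remove it. A tree starts to be stored when its single leaf is split, and stops when it is a single leaf again.

Thus a level-$\ell$ group is created with weight at most $5t_\ell$ and, unless it is a root, at least $2t_\ell-1$. Its weight must change at least $t_\ell$ times before it needs a repair. An update changes one weight per level, so $U$ updates, starting from empty trees, cause at most $\sum_\ell U/t_\ell=O(U/B)$ repairs. A repair adds and removes $O(1)$ intervals and does $O(\lg n)$ other work, so it costs $O(\lambda\lg n)$ amortized time by Lemma~\ref{lem:intervals}. Since $B\ge\lambda$, all the repairs take $O(U\lg n)$ time. \qed
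\end{proof}

\begin{lemma}\label{lem:space}
The structures for large-sized queries take $o(n\lg\sigma)$ bits.
\end{lemma}

\begin{proof}
The trees, the intervals and the array of marks take $O((n/B)\lg n)+o(n)+\sigma$ bits. This is $o(n\lg\sigma)$ by (\ref{eq:B}) and $\sigma\le n$. \qed
\end{proof}

\subsection{Supporting Small-Sized Queries}
\label{sec:small}

These queries are answered by reading the range, so they need no structure that depends on $S$.

\begin{lemma}\label{lem:small}
With $o(n\lg\sigma)$ further bits, a small-sized query takes $O(\lambda/\beta)$ time.
\end{lemma}

\begin{proof}
Suppose first that $\lg\sigma>\lg^{1/5}n$, so that $r<16\lambda/\beta$. We keep an array of $\sigma$ counters, all zero between queries. We read $S[i..j]$, extracting $\lambda$ symbols at a time, and count the occurrences of each symbol. When a counter reaches $\lfloor\beta r\rfloor+1\le16\lambda$, we report its symbol and stop increasing it. A second pass resets the counters. The time is $O(\lambda+r)=O(\lambda/\beta)$, and the array takes $O(\sigma\lg\lg n)=o(n\lg\sigma)$ bits.

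Now suppose that a symbol has $s=\lceil\lg\sigma\rceil=O(\lg^{1/5}n)$ bits, so that $r=O((\lg^{3/2}n)/\beta)$. If $\beta\le1/\sigma$, we test every symbol. Otherwise $r=n^{o(1)}$, and we extract a packed copy of $S[i..j]$. Starting with this one string, we perform $s$ rounds. Round $h$ splits each current string into two, according to the $h$-th bit of its symbols, and discards the resulting strings of length at most $\beta r$. The occurrences of a symbol always stay together, and at the end each string contains a single distinct symbol. So the surviving strings give exactly the $\beta$-majorities.

As in the fast construction of wavelet trees~\cite{mnv2016}, a table of $O(\sqrt n\,\lg^{O(1)}n)$ bits splits any piece of up to $\lfloor(\lg n)/(2s)\rfloor$ symbols, on any given bit, in constant time. A round starts with at most $1/\beta$ strings, of total length at most $r$, so it takes $O(1/\beta+rs/\lg n)$ time. Including the extraction, the total is
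\[
O\!\left(\lambda+\frac{s}{\beta}+\frac{rs^2}{\lg n}\right)
=O\!\left(\lambda+\frac{\lg^{9/10}n}{\beta}\right)=O(\lambda/\beta).
\]
\qed
\end{proof}

It remains to let $n$ vary. Whenever it has doubled or halved, we discard the index and recompute the parameters and tables. We then feed $S[1],\ldots,S[n]$ to an empty index as insertions at the end, with $S$ itself answering $\rankop$ and $\selop$ on the prefix read so far. By Lemma~\ref{lem:update} this takes $O(n\lg n)$ time, which we charge to the $\Omega(n)$ updates since the previous rebuilding. Lemma~\ref{lem:string} and Lemmas~\ref{lem:largequery}--\ref{lem:small} now give our result.

\begin{theorem}\label{thm:main}
For any $k=o(\log_\sigma n)$, there is a deterministic data structure that stores $S[1..n]$ in $nH_k+o(n\lg\sigma)$ bits, reports the $\beta$-majorities of any range, for any $0<\beta<1$ given with the query, in $O(\frac{\lg n}{\beta\lg\lg n})$ worst-case time, and performs insertions and deletions in $O(\lg n)$ amortized time.
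\end{theorem}

Since $\lg n\le(\lg n)/\alpha$ for every $0<\alpha<1$, this contains the main theorem of Gagie, He and Navarro~\cite[Thm.~2]{ghn2020}, and also their Theorem~1, which is the case $\beta=\alpha$.

\section{Conclusions}
\label{sec:conclusions}

We have reduced compressed dynamic range majority to reporting the intervals contained in a range. Everything specific to majorities in that reduction is the counting argument of Lemma~\ref{lem:key}. Grouping by occurrences makes the threshold matter only at query time, when it selects a level. Omitting the groups lighter than $B$ accounts for both the space and the update time.

Willard's tree serves only to save a factor $\lg\lg n$ for large $\beta$. With McCreight's comparison-based tree, which relabelings do not disturb, the same proof gives query time $O(\lg n+\frac{\lg n}{\beta\lg\lg n})$. This already matches Theorem~\ref{thm:main} for $\beta\le1/\lg\lg n$.

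Our structure finds the candidates of a large-sized query in $O(\frac{\lg n}{\lg\lg n}+\frac1\beta)$ time, and spends the rest testing them. Gagie, He and Navarro ask whether a whole query can be answered within such a bound, with polylogarithmic update time. We leave that question open.

\end{document}
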